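\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Conifold transitions of the $G_2$-Strominger system]{Compact conifold transitions of the $G_2$-Strominger system}
\author{Claude}
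\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact solutions of the $G_2$-Strominger system, with non-zero cosmological constant, can change their topology by passing through a space with isolated conical singularities. For the structure group $SU(2)^3$, we construct a continuous path of solutions which lives on $S^3\times S^4$, degenerates to the sine cone over $S^3\times S^3$ when the three gauge couplings become equal, and continues on $S^7$. At each singular point it performs the $G_2$-flop of Atiyah, Maldacena and Vafa. For the structure group $SU(3)$ and a fixed coupling, we construct three branches of compact solutions which meet at the sine cone over the flag manifold and realize the triality transition of Atiyah and Witten. The characteristic holonomy of all these smooth solutions is $G_2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

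A conifold transition joins two compact manifolds through a common singular limit. For Calabi--Yau threefolds such a transition may destroy the K\"ahler property, and Li and Yau \cite{LY} proposed the Hull--Strominger system as the geometry which survives it.

Seven dimensions have their own local models, built from the complete metrics with holonomy $G_2$ of Bryant and Salamon \cite{BS}. The cone over $S^3\times S^3$ is smoothed by $\R^4\times S^3$ in three different ways, and the passage from one to another is the \emph{$G_2$-flop} of Atiyah, Maldacena and Vafa \cite{AMV}. The cone over the flag manifold $SU(3)/T^2$ is smoothed by $\Lambda^2_-\CP^2$ in three ways, which gives the \emph{triality transition} of Atiyah and Witten \cite{AW} (see \cite{AG} for a survey). Clarke, Garcia-Fernandez and Tipler \cite{CGT} suggested that the proposal of Li and Yau should extend to $G_2$-transitions, and took this as the motivation for their study of the $G_2$-Strominger system. The purpose of this paper is to show that both local models do occur in compact solutions, once a cosmological constant is allowed.

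Let $M$ be a $7$-manifold and let $K$ be a compact Lie group, with an invariant pairing $\langle\,,\rangle$ on its Lie algebra. The unknowns are a $G_2$-structure $\phi$ with dual form $\psi=*\phi$, a function $f$, a constant $\kappa$, and a connection $A$ on a principal $K$-bundle. The \emph{$G_2$-Strominger system}, or heterotic $G_2$ system, is
\begin{equation}
\label{eq:system}
\begin{aligned}
d\phi\wedge\phi&=6\kappa\vol, &\qquad d\psi&=-4\,df\wedge\psi,\\
F_A\wedge\psi&=0, & dH&=\langle F_A\wedge F_A\rangle,
\end{aligned}
\end{equation}
where
$$
H=\kappa\,\phi-*(d\phi+4\,df\wedge\phi)
$$
is the torsion of the characteristic connection of $\phi$ \cite{FI}. The case $\kappa=0$, which is the one treated in \cite{CGT}, describes heterotic compactifications to three-dimensional Minkowski space. The case $\kappa\neq0$ describes compactifications to anti-de Sitter space \cite{OLS,CGMT}. Throughout, $\tr$ is the matrix trace in the defining representation. It is negative definite, and the physical sign for a gauge field is a positive multiple of $\tr$.

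Our singular space is the \emph{sine cone} over $N=S^3\times S^3$ or $N=SU(3)/T^2$, that is, the completion of $(0,\pi)\times N$ for the metric $dt^2+\sin^2t\,g_N$, where $g_N$ is the nearly K\"ahler metric. It has two conical points, and it carries an explicit solution of \eqref{eq:system} with $\kappa=14/3$ (Proposition \ref{prop:conifold}). We say that a family of smooth compact solutions, indexed by $\eps\in(0,\eps_0)$, is a \emph{smoothing} of this conifold solution if it depends continuously on $\eps$ in the $C^\infty$ topology and, as $\eps\to0$:
\begin{enumerate}
\item[i)] it converges to the conifold solution in the Gromov--Hausdorff sense, and smoothly away from the two conical points (with $f$ taken modulo constants);
\item[ii)] near each conical point, $\eps^{-3}\phi$ converges smoothly on compact sets to a Bryant--Salamon structure.
\end{enumerate}
For $K=SU(2)^3$ we consider the pairings
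$$
\langle\,,\rangle_\ell=\tfrac38(\tr_0+\tr_1+\tr_2)+\tfrac{\ell}{3}(2\tr_0-\tr_1-\tr_2),\qquad \ell\in\R,
$$
where $\tr_j$ is the trace on the $j$-th factor. Our main result is that the topology changes as $\ell$ crosses zero.

\begin{theorem}
\label{thm:flop}
The conifold solution over $S^3\times S^3$, with $K=SU(2)^3$ and pairing $\langle\,,\rangle_0$, has a smoothing on $S^3\times S^4$ and a smoothing on $S^7$. They solve \eqref{eq:system} for the pairings $\langle\,,\rangle_{\ell(\eps)}$, where $\ell(\eps)$ is continuous and
$$
\ell(\eps)=-\frac{7}{18\sqrt3}\,\eps^3+o(\eps^3)\ \text{ on }S^3\times S^4,\qquad
\ell(\eps)=\frac{7}{36\sqrt3}\,\eps^3+o(\eps^3)\ \text{ on }S^7 .
$$
The two smoothings differ by a $G_2$-flop at each conical point.
\end{theorem}

In particular, there is a solution on $S^3\times S^4$ for every small $\ell<0$ and a solution on $S^7$ for every small $\ell>0$. Our second result is a transition along which the pairing does not change at all.

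\begin{theorem}
\label{thm:triality}
Let $K=SU(3)$ and fix $\langle\,,\rangle=\frac9{16}\tr$. The conifold solution over $N=SU(3)/T^2$ has three smoothings which solve \eqref{eq:system} for this pairing, one for each of the projections $\pi_i\colon N\to\CP^2$. Each lives on the $S^3$-bundle $S(\Lambda^2_-\CP^2\oplus\R)$. On the $i$-th one, the class $[e^{4f}\psi]$ restricts on $N$ to a positive multiple of $\pi_i^*[\vol_{\CP^2}]$, and these are three distinct rays in $H^4(N,\R)\cong\R^2$.
\end{theorem}

In both theorems the characteristic connection has holonomy $G_2$, and the manifolds admit no torsion-free $G_2$-structure. They are parallelizable, so the solutions also satisfy the form of the system which includes an instanton on the tangent bundle (Remark \ref{rem:physical}).

To our knowledge, these are the first transitions through isolated conical singularities for compact solutions of \eqref{eq:system}. Karigiannis \cite{Ka} proved a desingularization theorem for torsion-free structures, which takes a compact conifold as its input. For nearly parallel structures, Schiemanowski \cite{Sc} found obstructions to continuous families of smoothings, and Salamon and Singhal \cite{SS} desingularized one end of a sine cone. For the system \eqref{eq:system}, Alonso \cite{Al} constructed complete non-compact solutions on $\R^4\times S^3$, and Foscolo and Garcia-Fernandez \cite{FG} studied related local models in dimension six. The compact solutions of \cite{CGMT} deform a smooth torsion-free structure on a fixed manifold.

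We do not obtain transitions with $\kappa=0$. For a pairing with our sign they cannot exist: integrating the identity in \cite[Theorem 2.6]{CGMT} against $e^{4f}$ shows that $\kappa^2$ is a weighted mean of $|H|^2+|F_A|^2$. We leave open the case of an indefinite pairing, and the question of whether the Betti numbers can jump while the pairing is held fixed.

The solutions have cohomogeneity one. We shoot from a small singular orbit and close up by a reflection, following B\"ohm \cite{Bo} and Foscolo and Haskins \cite{FH}. The ansatz for the connection goes back to \cite{HILP,GLNP}. Two features of the problem make the construction work. First, our instanton is asymptotically flat at the conical points, so that the bubbles are torsion-free even though the pairing is not scaled down with them. Second, the linearized system on the sine cone decouples, and its obstruction can be evaluated exactly (Proposition \ref{prop:linear}).

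\section{Background on the $G_2$-Strominger system and its invariant solutions}
\label{sec:background}

\subsection{The evolution equations}
Let $N$ be one of the homogeneous spaces $SU(2)^3/SU(2)$ (\emph{case I}) or $SU(3)/T^2$ (\emph{case II}), and let $G$ be the transitive group. There are no invariant $1$-forms or $5$-forms on $N$. A path of invariant $SU(3)$-structures $(\om,\Omega=\rho+i\hat\rho)$, with $\rho\wedge\hat\rho=\frac23\om^3$, defines
$$
\phi=dt\wedge\om+\rho,\qquad \psi=\tfrac12\om^2-dt\wedge\hat\rho,\qquad \vol=dt\wedge\tfrac16\om^3 .
$$
Let $A$ be a path of invariant connections on $N$, with curvatures $F$. For forms on $N$, the symbols $d$, $*$ and $(\,,)$ refer to $N$, and a prime denotes $d/dt$. Since $d\phi=dt\wedge(\rho'-d\om)+d\rho$, we have $H=dt\wedge(\kappa\om-*d\rho)+h$, where $h$ is defined by
\begin{equation}
\label{eq:rho}
\rho'=d\om-4f'\rho-\kappa\hat\rho+*h .
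\end{equation}
The system \eqref{eq:system} then reads
\begin{gather}
(h,\rho)=(*d\rho,\om)-2\kappa,\qquad (e^{4f}\om^2)'=-2e^{4f}d\hat\rho,\label{eq:geo}\\
F\wedge\om^2=0,\qquad A'\wedge\om^2=2F\wedge\hat\rho,\label{eq:inst}\\
dh=\langle F\wedge F\rangle,\qquad h'=d(\kappa\om-*d\rho)+2\langle A'\wedge F\rangle.\label{eq:bianchi}
\end{gather}
Define $h_0,m\in\C$ by $4h_0=(h,\hat\rho)+i(h,\rho)$ and $(*d\Omega,\om)=-12im$, and set $\chi=\Re h_0$. We wedge the second equation in \eqref{eq:geo} with $\om$ and compare it with \eqref{eq:rho} wedged with $\hat\rho$, using $(\rho\wedge\hat\rho)'=2\rho'\wedge\hat\rho$. This shows that the first equation in \eqref{eq:geo} and the trace of the second are
\begin{equation}
\label{eq:constraint}
\Im h_0=3\Im m-\tfrac\kappa2,\qquad f'=-\chi .
\end{equation}
From now on $f$ is defined by the last equation.

\begin{lemma}
\label{lem:redundant}
Suppose that all of \eqref{eq:geo}--\eqref{eq:bianchi} hold, except that the last equation holds only modulo $d\om$. Then it holds exactly wherever $\Re m\neq0$.
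\end{lemma}
\begin{proof}
If $d\psi=-4df\wedge\psi$, the component of $dH$ in $\Omega^4_7$ is a constant multiple of $d\kappa\wedge\phi$ (see \cite{SGLS} and \cite[Lemma 2.3]{CGMT}). As $\kappa$ is constant, $\iota_XdH\wedge\psi=0$ for every vector $X$. The same is true of $\langle F_A\wedge F_A\rangle$, because $F_A\wedge\psi=0$. By assumption the difference of these $4$-forms is a multiple of $dt\wedge d\om$. Now take $X=\partial_t$ and use $d\om\wedge\hat\rho=2\Re m\;\om^3$.
\end{proof}

\subsection{The case of $S^3\times S^3$}
\label{sec:caseI}
Let $\zeta=e^{2\pi i/3}$, and let $\sigma_j$, for $j\in\Z/3$, be the Maurer--Cartan forms of the three factors of $G$. Put
$$
A^c=\tfrac13\sum\sigma_j,\qquad \Theta=\tfrac13\sum\zeta^{-j}\sigma_j .
$$
Then $A^c$ is a connection on the $SU(2)$-bundle $G\to N$, with curvature $-[\Theta,\bar\Theta]$, and $d_{A^c}\Theta=-\frac12[\bar\Theta,\bar\Theta]$. For $z\in\C$, the connection $A^c+z\Theta+\bar z\bar\Theta$ has curvature
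\begin{equation}
\label{eq:curv}
F=(|z|^2-1)[\Theta,\bar\Theta]+\tfrac12(z^2-\bar z)[\Theta,\Theta]+\tfrac12(\bar z^2-z)[\bar\Theta,\bar\Theta].
\end{equation}
For $z=\zeta^j$ it is the flat connection $\sigma_j$. We take for $A$ the product of three such connections, with parameters $z_j$, and we use the pairing $\sum\alpha_j\tr_j$.

Choose a basis of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ and cyclically, so that $\tr e_ae_b=-\frac12\delta_{ab}$. For $\mathfrak{su}(2)$-valued $1$-forms write $XYZ=-\frac13\tr(X\wedge[Y,Z])$. This product is symmetric, and $X^3$ is the wedge product of the three components of $X$. With $\om_0=-i\tr(\Theta\wedge\bar\Theta)$ we have
$$
d\om_0=\Re(3i\Theta^3),\qquad d(\Theta^3)=-2\om_0^2,\qquad d(\Theta^2\bar\Theta)=0 .
$$
For $p,q\in\C$ with $\Delta=|p|^2-|q|^2>0$ we set
$$
W=p\Theta+q\bar\Theta,\qquad \Omega=iW^3,\qquad\om=\Delta\om_0,\qquad Q=q/p,\qquad p=re^{i\theta/3},
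$$
$$
h=\Re(\beta\Theta^3+3\gamma\Theta^2\bar\Theta)=\Re(h_0W^3+3h_1W^2\bar W).
$$
Since $\Delta\Theta=\bar pW-q\bar W$, we find $d\om=\Re(3i\bar mW^3-9inW^2\bar W)$, where
$$
m=\Delta^{-2}(p^3+q^3),\qquad n=\Delta^{-2}(\bar p^2q+p\bar q^2).
$$
The Hodge star is $-i$ on $W^3$ and $i$ on $W^2\bar W$. The invariant $4$-forms are multiples of $\om_0^2$, so \eqref{eq:geo} is equivalent to \eqref{eq:constraint}. The condition $F\wedge\om^2=0$ is automatic, and the $(1,0)$-part of $A'$ is $\lambda W$ if $F^{0,2}=\frac14\lambda[\bar W,\bar W]$. Hence \eqref{eq:rho} and \eqref{eq:inst} become
\begin{equation}
\label{eq:I}
p'=\mu p+\nu\bar q,\qquad q'=\mu q+\nu\bar p,\qquad z_j'=\lambda(z_j)\,p+\overline{\lambda(z_j)}\,\bar q,
\end{equation}
with
\begin{gather*}
\mu=\Re m+\chi+i(\tfrac\kappa2-2\Im m),\qquad \nu=h_1-3n,\\
\lambda(z)=2\Delta^{-2}\big(p^2(\bar z^2-z)-2pq(|z|^2-1)+q^2(z^2-\bar z)\big).
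\end{gather*}
For the Bianchi identity, introduce the polynomials
$$
V(z)=2\Re z^3-3|z|^2+1,\qquad C(z)=2z^2\bar z-4z-\bar z^2 .
$$
By \eqref{eq:curv}, $2\tr(A'\wedge F)=-\Re\big(6z'(z^2-\bar z)\Theta^3+3C(z)'\,\Theta^2\bar\Theta\big)$ for each factor. Integrating this from a flat connection gives a primitive of $\tr(F\wedge F)$. Therefore \eqref{eq:bianchi} holds if
\begin{gather}
\Re\beta=-\sum\alpha_jV(z_j),\qquad \gamma=i\gamma_0-\sum\alpha_j\big(C(z_j)+3\zeta^j\big),\label{eq:Ialg}\\
\beta'=3i\Delta(\kappa-4\Im m)-6\sum\alpha_jz_j'(z_j^2-\bar z_j).\label{eq:Ibeta}
\end{gather}
We take the constant of integration $\gamma_0$ to be real. Given $k\in\Z/3$, we tie the couplings to it by
\begin{equation}
\label{eq:alpha}
\alpha_j=\frac38+\frac{2\ell}3\cos\frac{2\pi(j+k+1)}3,\qquad \ell=-\frac{2\gamma_0}{3\sqrt3}\cos\frac{2\pi k}3 .
\end{equation}
Thus $\alpha_j=\alpha_{k+1-j}$ and $\sum\alpha_j\zeta^j=\ell\zeta^{-k-1}$, and the number $\zeta^k(i\gamma_0-3\sum\alpha_j\zeta^j)$ is real.

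The transposition $j\mapsto k-j$ of the factors of $G$ sends $\Theta$ to $\zeta^{-k}\bar\Theta$. We combine it with the transposition $j\mapsto k+1-j$ of the factors of $K$ and with the reversal of $t$. By \eqref{eq:alpha}, this gives a symmetry of the equations,
$$
\cR_k\colon(p,Q,\beta,\gamma,z_j)\longmapsto(e^{i\pi/3}\bar p,\ \zeta^k\bar Q,\ \bar\beta,\ \zeta^k\bar\gamma,\ \zeta^k\bar z_{k+1-j}).
$$
A solution meets its fixed set if, at a time when $\theta=\pi/2$, it satisfies the five real \emph{matching conditions}
\begin{equation}
\label{eq:matchI}
\Im\beta=0,\qquad Q=\zeta^k\bar Q,\qquad z_j=\zeta^k\bar z_{k+1-j}.
\end{equation}
The condition on $\gamma$ follows from these and \eqref{eq:Ialg}.

\subsection{The case of the flag manifold}
\label{sec:caseII}
Write the Maurer--Cartan form of $SU(3)$ as $A^c+\Theta-\Theta^*$, with $A^c$ diagonal and $\Theta=\Theta_1e_{32}+\Theta_2e_{13}+\Theta_3e_{21}$. Then $d_{A^c}\Theta_1=-\bar\Theta_2\wedge\bar\Theta_3$ and cyclically. The forms $\om_j=\frac i2\Theta_j\wedge\bar\Theta_j$ and $\Theta_{123}=\Theta_1\wedge\Theta_2\wedge\Theta_3$ satisfy $d\om_j=\Re(i\Theta_{123})$ and $d\Theta_{123}=-2(\sum\om_j)^2$. We take
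$$
\om=a^2\om_1+b^2(\om_2+\om_3),\qquad\Omega=iab^2e^{i\theta}\Theta_{123},\qquad h=\Re(\beta\Theta_{123}),
$$
so that
$$
h_0=\frac{\beta e^{-i\theta}}{ab^2},\qquad m=e^{i\theta}\,\frac{a^2+2b^2}{3ab^2}.
$$
The connection $A$ on $G\times_{T^2}SU(3)$ is obtained from the Maurer--Cartan form by multiplying $\Theta_1$ by $z_1$, and both $\Theta_2$ and $\Theta_3$ by $z_2$. The pairing is $\frac9{16}\tr$. The computation of Section \ref{sec:caseI} now gives
\begin{equation}
\label{eq:II}
\begin{gathered}
a'=\Big(2-\frac{a^2}{b^2}\Big)\cos\theta+\chi a,\qquad b'=\frac ab\cos\theta+\chi b,\qquad\theta'=\frac{3\kappa}2-6\Im m,\\
z_1'=\frac{2ae^{i\theta}}{b^2}(\bar z_2^2-z_1),\qquad z_2'=\frac{2e^{i\theta}}a(\bar z_1\bar z_2-z_2),\\
\Re\beta=-\tfrac98\big(2\Re z_1z_2^2-|z_1|^2-2|z_2|^2+1\big),
\end{gathered}
\end{equation}
together with
\begin{equation}
\label{eq:IIbeta}
\beta'=i\kappa(a^2+2b^2)-4i\sin\theta\,\frac{a^4+2b^4}{ab^2}-\frac94\big(z_1'(z_2^2-\bar z_1)+2z_2'(z_1z_2-\bar z_2)\big).
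\end{equation}
The remaining condition $F\wedge\om^2=0$ is the vanishing of
\begin{equation}
\label{eq:moment}
e^{4f}b^4(|z_1|^2-1)-e^{4f}a^2b^2(|z_2|^2-1).
\end{equation}
This quantity is constant, since both of its terms have derivative $4e^{4f}ab^2\Re\big(e^{i\theta}(\bar z_1\bar z_2^2-1)\big)$.

Complex conjugation on $G$ and $K$, with the reversal of $t$, gives the symmetry $(\theta,\beta,z_j)\mapsto(\pi-\theta,\bar\beta,\bar z_j)$. We may compose it with the constant gauge transformations $(z_1,z_2)\mapsto(e^{-2i\varphi}z_1,e^{i\varphi}z_2)$. If $z_1z_2\neq0$, a solution meets the fixed set of one of these reflections provided that, when $\theta=\pi/2$,
\begin{equation}
\label{eq:matchII}
\Im\beta=0,\qquad\Im(z_1z_2^2)=0 .
\end{equation}

\begin{remark}
\label{rem:reduced}
In both cases, where $\Re m\neq0$, we can solve \eqref{eq:constraint} for $\Im\beta$ and omit \eqref{eq:Ibeta} or \eqref{eq:IIbeta}. We call the result the \emph{reduced system}. By Lemma \ref{lem:redundant}, its solutions satisfy the omitted equation. To cross $\Re m=0$ we instead evolve $\Im\beta$ by \eqref{eq:Ibeta} or \eqref{eq:IIbeta}. This is a regular analytic system, and \eqref{eq:constraint} persists by analyticity in $t$.
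\end{remark}

\section{The conifold solution and its infinitesimal deformations}
\label{sec:conifold}

\subsection{The sine cone}
The two systems contain a common \emph{symmetric} subsystem. In case I it is given by $q=0$, $\gamma_0=0$ and $z_j=\zeta^jz$. These are the configurations fixed by the simultaneous cyclic permutation of the factors of $G$ and $K$. In case II it is given by $a=b=r$ and $z_1=z_2=z$. The reduced system becomes
\begin{equation}
\label{eq:sym}
\begin{gathered}
r'=\cos\theta+\chi r,\qquad\theta'=\frac{3\kappa}2-\frac{6\sin\theta}r,\qquad z'=\frac{2e^{i\theta}}r(\bar z^2-z),\\
r^3\Big(\chi\cos\theta-\Big(\frac{3\sin\theta}r-\frac\kappa2\Big)\sin\theta\Big)=-\frac98V(z).
\end{gathered}
\end{equation}
In this section we write $s=\sin t$ and $E^x=e^{ixt}$.

\begin{prop}
\label{prop:conifold}
The system \eqref{eq:system} is solved on $(0,\pi)\times N$ by
$$
\kappa=\tfrac{14}3,\qquad r=s,\qquad\theta=t,\qquad\chi=0,\qquad z=z_*:=E^{1/3}\big(\cos t-\tfrac i3s\big).
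$$
This solution satisfies \eqref{eq:matchI} for every $k$, and \eqref{eq:matchII}.
\end{prop}
\begin{proof}
We have
\begin{equation}
\label{eq:zstar}
|z_*|^2-1=-\tfrac89s^2,\quad z_*^2-\bar z_*=-\tfrac49s^2E^{2/3},\quad z_*'=-\tfrac89sE^{1/3},\quad V(z_*)=\tfrac{16}{27}s^4 .
\end{equation}
These identities give \eqref{eq:sym}, and Remark \ref{rem:reduced} applies. Moreover $\beta=\frac23is^3E$ and $z_*(\pi/2)=\frac13e^{-i\pi/3}$.
\end{proof}

The $G_2$-structure here is the nearly parallel structure on the sine cone \cite{BM}. The solution is the analogue of the one on the round $7$-sphere given by the canonical connection (see \cite{II,HN}). Note that $z_*=1-\frac49t^2+O(t^3)$, so that the connection is asymptotically flat.

\subsection{Infinitesimal deformations}
A dot denotes a first order variation of the conifold solution on $0<t\le\pi/2$, in which the parameters $\kappa$ and $\gamma_0$ may also vary. We call a variation \emph{trivial} if it is a translation in $t$ and $\dot\kappa=\dot\gamma_0=0$.

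\begin{prop}
\label{prop:linear}
In case I, consider a solution of the linearized equations which satisfies the linearized matching conditions \eqref{eq:matchI}. Assume that, with variations taken at fixed $r$,
\begin{equation}
\label{eq:growth}
r^3\big(\dot\theta,\ \dot Q,\ \dot z_j/r\big)\longrightarrow(0,Q_0,0)\quad\text{as }r\to0,\qquad Q_0\in\R .
\end{equation}
Then
\begin{equation}
\label{eq:obstruction}
\dot\ell=\frac{14}{9\sqrt3}\,Q_0\cos\frac{2\pi k}3 .
\end{equation}
If $Q_0=0$, the variation is trivial. In case II, a symmetric variation which satisfies the linearization of \eqref{eq:matchII}, and has $r^3(\dot\theta,\dot z/r)\to0$, is trivial.
\end{prop}

\begin{proof}
In case I the variation is the sum of its average under the cyclic symmetry and of a part with average zero. Each part solves the linearized equations and matching conditions. The first carries $\dot\kappa$, and the second carries $\dot\gamma_0$ and the $\dot\alpha_j$. The argument for the first part also covers case II.

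\emph{The symmetric part.} Put $\upsilon=\sin\theta/r$, so that \eqref{eq:sym} gives
$$
\theta'=\tfrac{3\kappa}2-6\upsilon,\qquad\upsilon'=\upsilon\big((\theta'-\upsilon)\cot\theta-\chi\big),\qquad z'=2\upsilon e^{i\theta}(\bar z^2-z)/\sin\theta .
$$
We use $\theta$ as the independent variable and take variations at fixed $\theta=t$. Set $S=\dot\upsilon-\frac3{14}\dot\kappa$ and $\dot z=sE^{1/3}(X_1+iX_2)$, with $X_1,X_2$ real. The variation of $\upsilon/\theta'$ is $7S$, and by \eqref{eq:zstar} the linearized equations are
\begin{gather*}
S'=-7S\cot t-\dot\chi,\qquad X_1'=X_1\cot t+\tfrac{11}3X_2-\tfrac{56}9S,\qquad X_2'=-7X_2\cot t-X_1,\\
(\dot\chi-3X_1)\cot t=S-3X_2-\tfrac27\dot\kappa .
\end{gather*}
The matching conditions say that $\dot\chi=X_1=0$ at $t=\pi/2$. The growth condition gives $S,\dot\chi=o(t^{-4})$ and $X_1,X_2=o(t^{-3})$.

The combinations $D_1=\dot\chi-3X_1$ and $D_2=S-3X_2$ satisfy the closed system
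$$
D_2'=-7D_2\cot t-D_1,\qquad D_2=D_1\cot t+\tfrac27\dot\kappa .
$$
Eliminating $D_2$ we obtain $(s^6D_1)'=-2\dot\kappa s^6$. Since $s^6D_1$ vanishes at $0$ and at $\pi/2$, it follows that $\dot\kappa=0$ and $D_1=D_2=0$. Then $X_1'=X_1\cot t-15X_2$, and hence
$$
(s^6X_1X_2)'=-s^6(X_1^2+15X_2^2).
$$
The boundary terms vanish again. Thus $X_1=X_2=S=\dot\chi=0$.

\emph{The part with average zero.} Extend it to $(0,\pi)$ by $\cR_k$, and write it in terms of three complex functions as
$$
\dot Q=s^{-3}P,\qquad\dot z_j=s^{-2}\big(EZ_1+\zeta^{-j}E^{-1/3}\bar Z_2\big).
$$
From \eqref{eq:Ialg} and \eqref{eq:zstar} we get
$$
\dot\gamma=E(4Z_1+Z_2)+\Gamma,\qquad\Gamma=i\dot\gamma_0-\dot\ell\,\zeta^{-k-1}\big(C(z_*)+3\big).
$$
Further, $Q'=\nu\Delta/p^2$, while
$$
\dot n=s^{-1}E^{-1/3}\dot Q,\qquad\dot h_1=-\tfrac{2i}3E^{2/3}\dot Q+s^{-3}E^{-1/3}\dot\gamma .
$$
The linearization of \eqref{eq:I} is therefore
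\begin{align*}
P'&=\tfrac{7i}3P+4Z_1+Z_2+E^{-1}\Gamma,\\
Z_1'&=-3iZ_1+4(\cot t+\tfrac i3)Z_2+\tfrac{32}9P,\\
Z_2'&=\tfrac{5i}3Z_2+4(\cot t-\tfrac i3)Z_1-\tfrac89P .
\end{align*}
We replace $(P,Z_2)$ by
$$
J=E^{-2}\big((\cos t-\tfrac i3s)P-sZ_2\big),\qquad Z_3=\tfrac{32}9sP+4(\cos t+\tfrac i3s)Z_2 .
$$
This change of variables has determinant $4E^{-2}$, and it decouples the system:
\begin{equation}
\label{eq:decoupled}
\begin{gathered}
J'=\tfrac13(E^{-2}+2E^{-4})\Gamma,\\
Z_1'=-3iZ_1+s^{-1}Z_3,\qquad Z_3'=2iZ_3+16s^{-1}Z_1+\tfrac{32}9sE^{-1}\Gamma .
\end{gathered}
\end{equation}
By \eqref{eq:growth} and the reflection, $Z_1$ and $Z_3$ tend to zero at both ends, while $J(0)=Q_0$ and $J(\pi)=-\zeta^kQ_0$.

We integrate the first equation over $(0,\pi)$. The constant terms of $\Gamma$ do not contribute. By \eqref{eq:zstar} we have $C(z_*)'=\frac{320}{81}s^3E^{1/3}$, and
$$
\int_0^\pi s^3E^x\,dt=\frac{6(1+e^{i\pi x})}{(x^2-1)(x^2-9)} .
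$$
An integration by parts gives
\begin{align*}
\int_0^\pi\tfrac13(E^{-2}+2E^{-4})\,C(z_*)\,dt&=-\frac i6\int_0^\pi(E^{-2}+E^{-4}-2)\,C(z_*)'\,dt\\
&=-320\,i\,(1+e^{i\pi/3})\Big(-\frac1{896}+\frac1{4480}-\frac2{640}\Big)=\frac{9\sqrt3}7\,\zeta .
\end{align*}
Hence $(1+\zeta^k)Q_0=\frac{9\sqrt3}7\zeta^{-k}\dot\ell$, which is \eqref{eq:obstruction}.

If $Q_0=0$, then $\dot\ell=0$, so $\dot\gamma_0=0$ by \eqref{eq:alpha}. Thus $\Gamma=0$ and $J=0$. Finally, \eqref{eq:decoupled} gives
$$
\Re(Z_1\bar Z_3)'=s^{-1}\big(16|Z_1|^2+|Z_3|^2\big)+5\Im(Z_1\bar Z_3)\ \ge\ \tfrac38\big(16|Z_1|^2+|Z_3|^2\big).
$$
Integrating over $(0,\pi)$ we conclude that $Z_1=Z_3=0$.
\end{proof}

\section{Smoothing a conical point}
\label{sec:smoothing}

We will use the classical theorem of Briot and Bouquet (cf.\ \cite[Theorem 4.7]{FH}). Suppose that $\Phi(t,\Upsilon)$ is analytic, that $\Phi(0,\Upsilon_0)=0$, and that no eigenvalue of $\partial_\Upsilon\Phi(0,\Upsilon_0)$ is a positive integer. Then $t\Upsilon'=\Phi(t,\Upsilon)$ has a unique analytic solution with $\Upsilon(0)=\Upsilon_0$, and this solution depends analytically on any parameters.

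\subsection{Solutions near the singular orbit}
In case I, let $K_j\cong SU(2)^2$ be the subgroup of $G$ on which the two components other than the $j$-th are equal. Let $Y_j=G\times_{K_j}\HH\cong\R^4\times S^3$ be the corresponding filling of $N$. We work on $Y_0$, and we put
$$
a=p+q,\qquad b=p-q,\qquad\Theta=\xi+i\eta,\qquad\text{so that}\quad W=a\xi+ib\eta .
$$
In case II we work on $G\times_{U(2)}\R^3=\Lambda^2_-\CP^2$, where $\Theta_1$ collapses. Let $z^\flat$ be the flat connection given by $z_j=\zeta^j$ in case I and by $z_j=1$ in case II. For $\kappa=\gamma_0=0$ and $z=z^\flat$, the Bryant--Salamon structures \cite{BS} are the solutions with $h=0$, $\theta=0$, $a$ and $b$ real, $b(0)=1$, $b'=a/b$, and
$$
a^2=b^2-b^{-1}\quad\text{(case I)},\qquad a^2=b^2-b^{-2}\quad\text{(case II)}.
$$

We look for solutions whose singular orbit has size $\eps$. Dividing all lengths by $\eps$ replaces $\kappa$ by $\hat\kappa=\eps\kappa$ and $\gamma_0$ by $\hat\gamma_0=\eps^{-2}\gamma_0$, and it multiplies the pairing by $\eps^{-2}$. We set
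$$
z=z^\flat+\eps w .
$$
The polynomials in \eqref{eq:Ialg} and in the last line of \eqref{eq:II} vanish to second order at $z^\flat$. Hence the rescaled reduced system is analytic in $(\eps,\hat\kappa,\hat\gamma_0)$, also at $\eps=0$. Let $d=3$ in case I and $d=1$ in case II, where the parameter $\gamma_0$ is absent.

\begin{lemma}
\label{lem:orbit}
The rescaled system has a family of solutions near $t=0$, analytic in small parameters $(\eps,\hat\kappa,\hat\gamma_0)$ and $\hat c\in\R^d$, with $b(0)=1$ and the following properties. For $\eps\neq0$ they are smooth solutions of \eqref{eq:system} across the singular orbit. If $\hat c=0$ then $w=0$. If moreover $\hat\kappa=\hat\gamma_0=0$, the solution is that of Bryant and Salamon.
\end{lemma}

\begin{proof}
\emph{Case I.} We introduce real unknowns by
$$
a=ta_1e^{ita_2},\quad b=b_1e^{itb_2},\quad w_0=t^2(u_0+iv_0),\quad w_j=t^2u_j+iv_j\quad(j=1,2).
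$$
The curvature \eqref{eq:curv} is $F_1[\xi,\xi]+F_2[\xi,\eta]+F_3[\eta,\eta]$, where
\begin{gather*}
F_1=(2\Re z+1)(\Re z-1),\qquad F_2=-2\Im z\,(2\Re z+1),\\
F_3=2(\Im z)^2+\Re z-1 .
\end{gather*}
For each of the three connections, $F_1$ and $F_2$ are divisible by $t^2$. The instanton equation reads
\begin{equation}
\label{eq:instab}
\Re z'=\Re(\lambda a),\qquad\Im z'=\Im(\lambda b),\qquad\lambda=\Delta^{-2}(F_1b^2+iF_2ab-F_3a^2).
\end{equation}
Let $B_j=2\eps(\Re w_j\,\xi-\Im w_j\,\eta)$ be the difference between the $j$-th connection and $\sigma_j$. Equation \eqref{eq:Ialg} says that $h=\tau\,d\om+h^\flat$ for some real $\tau$, where
$$
h^\flat=-4\hat\gamma_0\eta^3+\eps^{-2}\sum\alpha_j\tr\big(B_j\wedge F(z_j)-\tfrac16B_j\wedge[B_j,B_j]\big).
$$
The coefficient of $\xi^3$ in $h^\flat$ is divisible by $t^4$, and those of $\xi^2\eta$ and $\xi\eta^2$ are divisible by $t^2$. Since $t\xi$ and $\eta$ are analytic combinations of $W$ and $\bar W$, the components of $h^\flat$ in that frame are analytic at $t=0$.

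Write $\star$ for any analytic term in the ideal generated by $\hat\kappa$, $\hat\gamma_0$ and the quadratic monomials in the $u_j,v_j$. From $4\Delta^2m=a(a^2+3b^2)$ and $4\Delta^2n=a(\bar a^2+\bar b^2)-2\bar a|b|^2$ we obtain, modulo $O(t)$,
$$
m=\frac3{4a_1}\Big(\frac1t+i(a_2+2b_2)\Big),\qquad n=\frac1{4a_1}\Big(-\frac1t+i(3a_2-2b_2)\Big).
$$
Equation \eqref{eq:constraint} gives $\tau=t(a_2+2b_2+\star)+O(t^2)$. Hence, modulo $O(t)$,
$$
\mu=\frac3{4a_1}\Big(\frac1t-2i(a_2+2b_2)\Big)+\star,\qquad\nu=\frac3{4a_1}\Big(\frac1t-2i(a_2-2b_2)\Big)+\star .
$$
We insert this in $a'=\mu a+\nu\bar a$ and $b'=\mu b-\nu\bar b$, and use \eqref{eq:instab}. The system takes the form $t\Upsilon'=\Phi(t,\Upsilon)$ with $\Phi$ analytic, and modulo $O(t)$ it is
\begin{align*}
ta_1'&=\tfrac32-a_1,& tb_1'&=0,\\
ta_2'&=-\big(1+\tfrac9{2a_1}\big)a_2+\star,& tb_2'&=-\big(1+\tfrac9{2a_1}\big)b_2+\star,\\
tu_0'&=\big(\tfrac3{a_1}-2\big)u_0,& tv_0'&=-\big(2+\tfrac6{a_1}\big)v_0+9a_1^{-2}b_1b_2u_0,\\
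tu_j'&=-\big(2+\tfrac3{a_1}\big)u_j+O(v_j),& tv_j'&=0\qquad(j=1,2).
\end{align*}
Prescribe $a_1=\frac32$, $b_1=1$ and $(u_0,v_1,v_2)=\hat c$ at $t=0$. By the implicit function theorem, $\Phi(0,\Upsilon_0)=0$ determines the other initial values. When the parameters vanish, the eigenvalues of $\partial_\Upsilon\Phi$ are $0,-1,-4,-6$. So the Briot--Bouquet theorem applies for small parameters.

The substitution $(t,W)\mapsto(-t,-\bar W)$ preserves $\phi$ and the equations. By uniqueness, all the new unknowns are even in $t$, and so is $f$. Let $x\in\HH$ be the fibre coordinate, with $|x|=t$, and split the tangent space into vertical vectors $v\in\HH$ and horizontal vectors $e\in\Im\HH$. Along the positive real axis, $dt+\frac32t\xi$ and $\eta$ are the vertical and horizontal coframes. Now $\Re a=\frac32t+O(t^3)$ and $\Im b$ are odd, while $\Im a=O(t^2)$ and $\Re b$ are even. So the coframe $(dt+\Re W,\Im W)$ is a combination of the equivariant maps
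$$
v,\qquad x\Im(\bar xv),\qquad xe,\qquad\Im(\bar xv),\qquad e,
$$
with coefficients analytic in $|x|^2$. It is therefore smooth and invertible at $x=0$. The same holds for the Bryant--Salamon coframe, so $\phi$ is the image of the Bryant--Salamon form under a smooth automorphism of the tangent bundle.

We extend the $j$-th bundle by means of the trivialization given by $\sigma_j$. In it, $B_j$ is a combination of the same kind of $\Im(\bar xv)$ and $e$ for $j=1,2$, and of $\Im(v\bar x)$ and $xe\bar x$ for $j=0$. Thus the connection is smooth as well.

\emph{Case II.} We put
$$
a=ta_1,\qquad\theta=t\theta_1,\qquad w_1=t^2u_1+it^3v_1,\qquad w_2=u_2+itv_2 .
$$
Then $\Re\beta=O(t^2)$, and \eqref{eq:constraint} gives $\chi=O(t)$. Modulo $O(t)$, the system \eqref{eq:II} is
\begin{gather*}
ta_1'=2-a_1,\qquad tb'=0,\qquad t\theta_1'=-\big(1+\tfrac4{a_1}\big)\theta_1+\tfrac32\hat\kappa,\qquad tu_2'=0,\\
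tv_2'=-\big(1+\tfrac4{a_1}\big)v_2,\qquad tu_1'=-2u_1+O(u_2),\qquad tv_1'=-3v_1+O(|u_2|+|v_2|).
\end{gather*}
We prescribe $a_1=2$, $b=1$ and $u_2=\hat c$ at $t=0$, and argue as before. The unknowns are even, by the symmetry $(t,a,\theta,z)\mapsto(-t,-a,-\theta,\bar z)$. The constant \eqref{eq:moment} is zero, since it vanishes at $t=0$.

Let $x=t\hat x\in\mathfrak{su}(2)$ be the fibre coordinate, and let $I_{\hat x}$ be the complex structure by which $\hat x$ acts on $T\CP^2$. Then $\phi$ is obtained from the Bryant--Salamon form by multiplying $x^\perp$ by $a/a_{BS}=1+O(t^2)$, and the horizontal space by $(b/b_{BS})\exp(\theta I_{\hat x}/2)$. Up to constant factors, the connection differs from the flat one by the terms
$$
\Re w_1\,[\hat x,d\hat x],\qquad\Im w_1\,d\hat x,\qquad\Re w_2\,\mathrm{Id},\qquad\Im w_2\,I_{\hat x}.
$$
By the parities and orders of vanishing above, all of these are smooth at $x=0$.
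\end{proof}

In case II we set $r=b$, and we recall that $r=|p|$ in case I. For $c\in\R^d$, let $w^c$ be the derivative of $w$ with respect to $\hat c$ in the direction $c$, at the origin of the parameter space. It solves the linearized instanton equation on the whole Bryant--Salamon manifold.

\begin{lemma}
\label{lem:Lambda}
The limit $\Lambda c=\lim_{r\to\infty}r^{-2}w^c$ exists, and the linear map $\Lambda$ is injective.
\end{lemma}
\begin{proof}
In case I the three components decouple. By \eqref{eq:instab}, $w_0$ is real and $w_0'=(3/a-a/b^2)w_0$. For $j=1,2$, the functions $u=\Re w_j$ and $v=(-1)^j\Im w_j$ satisfy
$$
u'=-\Big(\frac3a+\frac a{b^2}\Big)u+\frac{2\sqrt3\,a}{b^2}v,\qquad v'=\frac{2\sqrt3}au .
$$
In case II, $w$ is real, with $w_1'=2ab^{-2}(2w_2-w_1)$ and $w_2'=2w_1/a$. Since $a<b$, a non-zero regular solution of any of these systems is, up to sign, positive with an increasing component. In particular it does not tend to zero. On the other hand, in the variable $\log r$ each system has constant coefficients up to an integrable error, and the exponents are $2$ and either $-6$ or $-4$. Hence $r^{-2}w$ has a limit, and $w$ would tend to zero if that limit vanished.
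\end{proof}

\subsection{The passage through the cone}
We return to the unscaled variables. Put $x=(\theta,Q)$ in case I and $x=(\theta,a/b-1)$ in case II. Let $y=(z-z^\flat)/r$ and $\bu=(x,y)$. With $r$ as the independent variable, the reduced system has the form
\begin{equation}
\label{eq:neck}
\begin{aligned}
r\,\partial_rx&=L_0x+O\big(|x|^2+|y|^2+r+|\gamma_0|r^{-2}\big),\\
r\,\partial_ry&=\Big(L_1+O\big(|x|+|y|^2+r+|\gamma_0|r^{-2}\big)\Big)y .
\end{aligned}
\end{equation}
The right-hand side is analytic in $\kappa$ and in the small variables $(\bu,r,\gamma_0r^{-2})$. The matrix $L=L_0\oplus L_1$ is diagonalizable, and its eigenvalues are read off from \eqref{eq:I} and \eqref{eq:II}:
$$
\begin{array}{l|ccc}
 &\theta& Q\text{ or }a/b-1& y\\ \hline
\text{case I}&-6&-3&1,\ -7\\
\text{case II}&-6&-4&1,\ -1,\ -5,\ -7
\end{array}
$$
Let $U$ be the eigenspace for the eigenvalue $1$, and let $\Pi$ be the spectral projection onto it. Then $\dim U=d$, so $\Lambda\colon\R^d\to U$ is an isomorphism.

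For $\gamma_0=0$, the function $\Upsilon=\bu/r$ satisfies
$$
r\,\partial_r\Upsilon=(L-1)\Upsilon+\Upsilon_\kappa+O(r),
$$
with a constant vector $\Upsilon_\kappa$ that has no $y$-component. By the Briot--Bouquet theorem, for each $\tilde c\in U$ there is a \emph{conical solution} $\bu^0_{\tilde c,\kappa}=O(r)$ with $\Pi\bu^0_{\tilde c,\kappa}/r\to\tilde c$, analytic in $(r,\tilde c,\kappa)$. These are the only solutions with $\bu=O(r)$. Indeed, a bounded $\Upsilon$ has a limit at $r=0$, which is determined by its projection to $U$, and two solutions with the same limit agree by Gronwall's inequality.

The conifold solution is $\bu^0_{c_*,\kappa_*}$ for $\kappa_*=14/3$ and some $c_*\in U$. In case II the line $U$ is spanned by $y=(1,1)$, so all conical solutions are symmetric, by uniqueness.

Let $\bu_\eps$ be the solution given by Lemma \ref{lem:orbit}, in unscaled variables, for the parameters
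$$
\hat\kappa=\eps\kappa,\qquad\hat c=\eps c,\qquad\gamma_0=\eps^3g .
$$
We let $(c,\kappa,g)$ range over a fixed large ball. All equations are real analytic, so we may complexify their real unknowns and take this to be a complex ball. The estimates below are uniform on it, and by Cauchy's inequalities they also hold for the derivatives with respect to the parameters, on any smaller ball.

\begin{prop}
\label{prop:passage}
For $r_1>0$ small, $\bu_\eps$ extends up to $r=r_1$ for all small $\eps$, and the following hold as $\eps\to0$, uniformly on compact subsets of $(0,r_1]$.
\begin{enumerate}
\item[i)] $\bu_\eps$ converges to $\bu^0_{\Lambda c,\kappa}$.
\item[ii)] In case I, define $\tilde c$ by $\Pi\bu^0_{\tilde c,\kappa}(r_1)=\Pi\bu_\eps(r_1)$. Then $(\tilde c,\kappa,g)$ may be used as parameters, and
$$
\bu_\eps=\bu^0_{\tilde c,\kappa}+\eps^3\big(\dot\bu+o(1)\big).
$$
Here $\dot\bu$ is the unique solution of the linearized system along $\bu^0_{\tilde c,\kappa}$, with $\dot\kappa=0$ and $\dot\gamma_0=g$, which satisfies $\Pi\dot\bu(r_1)=0$ and \eqref{eq:growth} with $Q_0=-\frac14$.
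\end{enumerate}
\end{prop}

\begin{proof}
Fix a large $R$. By Lemma \ref{lem:orbit}, at $r=R\eps$ the variable $x$ converges to its value on the Bryant--Salamon solution at radius $R$, which is $O(R^{-3})$. Likewise $y/r$ converges to $R^{-2}w^c(R)$. For $r\ge R\eps$ we have $|\gamma_0|r^{-2}\le r$. In what follows, the constants are independent of $R$, $r_1$ and $\eps$.

As long as $|y|\le C_1r$, with $r\le r_1$ small in terms of $C_1$, the first equation in \eqref{eq:neck} gives
\begin{equation}
\label{eq:xbound}
|x|\le C_2\big(R^{-3}(R\eps/r)^2+r\big).
\end{equation}
The error term in the second equation then has integral $O(R^{-3}+r)$ over $[R\eps,r]$, for the measure $dr/r$. The flow of $L_1-1$ is bounded in forward time. So Gronwall's inequality gives $|y|\le\frac12C_1r$, if $C_1$ was chosen large. Hence both bounds hold on all of $[R\eps,r_1]$, and
$$
\Pi y/r=R^{-2}\,\Pi w^c(R)+O(R^{-3}+r)+o(1).
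$$
Any subsequential limit of $\bu_\eps$ is thus a solution with $\gamma_0=0$ and $\bu=O(r)$. Letting $r\to0$ and then $R\to\infty$, we see that its parameter is $\Lambda c$. This proves i).

The map $\tilde c\mapsto\Pi\bu^0_{\tilde c,\kappa}(r_1)/r_1$ is the identity up to $O(r_1)$. So $\tilde c$ is well defined, and by i) it converges to $\Lambda c$ together with its derivatives. By Lemma \ref{lem:Lambda} it can replace $c$ as a parameter. Now put
$$
D=(r/\eps)^3\big(\bu_\eps-\bu^0_{\tilde c,\kappa}\big).
$$
Subtracting the two equations, we obtain
\begin{equation}
\label{eq:D}
r\,\partial_rD=(L+3+\mathcal E)D+O(r),\qquad\int_{R\eps}^r|\mathcal E|\,\frac{dr}r=O(R^{-3}+r),
\end{equation}
where the inhomogeneous term comes from $\gamma_0r^{-2}$. The matrix $L+3$ is $4$ on $U$, zero on the $Q$-component, and negative on the other eigenspaces. We have $\Pi D(r_1)=0$. Moreover $D(R\eps)$ converges to $(0,R^3Q_{BS}(R),0)$, and
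$$
Q_{BS}=\frac{a-b}{a+b}=-\frac1{4r^3}+O(r^{-6}).
$$
We apply the variation of constants formula to \eqref{eq:D}, backwards from $r_1$ for $\Pi D$ and forwards from $R\eps$ for $(1-\Pi)D$. This gives
$$
\sup|D|\le C_3+C_3(R^{-3}+r_1)\sup|D|,
$$
so $D$ is bounded. Its $Q$-component is then $R^3Q_{BS}(R)+O(R^{-3}+r)+o(1)$.

Consequently, any subsequential limit of $D$ is of the form $r^3\dot\bu$, where $\dot\bu$ solves the linearized system and $\Pi\dot\bu(r_1)=0$. The $Q$-component of this limit tends to $-\frac14$ as $r\to0$, since $R$ is arbitrary. The other components tend to zero, since the limit is a bounded solution of $r\partial_rD=(L+3)D+O(r)$. The same estimate, applied on $(0,r_1]$ to the difference of two such solutions, shows that $\dot\bu$ is unique. This proves ii).
\end{proof}

\section{Conifold transitions}
\label{sec:transitions}

On the conifold solution $\theta'=1$. By Remark \ref{rem:reduced}, any solution which is close to it at $r=r_1$ continues up to a time $T$ near $\pi/2$ at which $\theta=\pi/2$. Its value at that time depends analytically on its value at $r_1$ and on $(\kappa,\gamma_0)$. We let $\cF$ be the defect in the matching conditions at time $T$. It takes values in $\R^5$ for \eqref{eq:matchI} and in $\R^2$ for \eqref{eq:matchII}. We write $\cF_\eps$ for its value on $\bu_\eps$, and $\cF_0(\tilde c,\kappa)$ for its value on the conical solutions. Thus $\cF_0(c_*,\kappa_*)=0$.

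If $\cF_\eps=0$, the solution is invariant under the reflection about $t=T$, by uniqueness for ordinary differential equations. It therefore extends to $[0,2T]$, and it closes up smoothly at $t=2T$ by Lemma \ref{lem:orbit}. This gives a solution of \eqref{eq:system} on a closed manifold. Suppose that such zeros depend continuously on $\eps$, with $g$ bounded and $(\Lambda c,\kappa)\to(c_*,\kappa_*)$. Then they form a smoothing. Indeed, the smooth convergence on both scales follows from Lemma \ref{lem:orbit} and Proposition \ref{prop:passage}. By \eqref{eq:xbound} the regions $r\le r_1$ have diameter $O(r_1)$, which gives the Gromov--Hausdorff convergence.

\subsection{The $G_2$-flop}

\begin{proof}[Proof of Theorem \ref{thm:flop}]
Fix $k\in\Z/3$. By Proposition \ref{prop:passage},
$$
\cF_\eps(\tilde c,\kappa,g)=\cF_0(\tilde c,\kappa)+\eps^3\big(\cF_1(\tilde c,\kappa,g)+o(1)\big),
$$
where $\cF_1$ is affine in $g$. Substitute $(\tilde c,\kappa)=(c_*,\kappa_*)+\eps^3(\dot c,\dot\kappa)$. As $\eps\to0$, the maps $\eps^{-3}\cF_\eps$ converge in $C^1$ to the affine map
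$$
(\dot c,\dot\kappa,g)\longmapsto d\cF_0(\dot c,\dot\kappa)+\cF_1(c_*,\kappa_*,g)
$$
from $\R^5$ to $\R^5$. An element of the kernel of its linear part gives a variation as in Proposition \ref{prop:linear}, with $Q_0=0$ and $\dot\gamma_0=g$. That variation is trivial, so $(\dot c,\dot\kappa,g)=0$. The affine map is therefore invertible. Its zero gives a variation with $Q_0=-\frac14$, and \eqref{eq:obstruction} yields
$$
\dot\ell=-\frac7{18\sqrt3}\cos\frac{2\pi k}3 .
$$
This fixes $g$ by \eqref{eq:alpha}, independently of $r_1$, and we take the ball of parameters large enough to contain that value. By the inverse function theorem, for small $\eps$ the map $\cF_\eps$ has a unique zero $(\dot c,\dot\kappa,g)$ near the zero of the affine map, and it depends continuously on $\eps$. We obtain a smoothing with $\ell(\eps)=\dot\ell\,\eps^3+o(\eps^3)$.

The transposition $j\mapsto k-j$ takes $K_0$ to $K_k$, so the manifold is $Y_0\cup_NY_k$. For $k=0$ this is the double of $D^4\times S^3$, that is, $S^4\times S^3$. For $k=1$ it has the same group diagram as the action
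$$
(g_0,g_1,g_2)\cdot(x_0,x_1)=(g_0x_0g_2^{-1},\ g_1x_1g_2^{-1})
$$
on the unit sphere in $\HH^2$, so it is $S^7$.

In \eqref{eq:alpha} the distinguished coupling has index $-k-1$. We move it to the index $0$ by the cyclic symmetry, which fixes the conifold solution. Then both families have pairings of the form $\langle\,,\rangle_\ell$, and the two manifolds become $Y_1\cup_NY_1$ and $Y_2\cup_NY_0$. The filling changes at each end, as claimed.
\end{proof}

\begin{remark}
Let $n>1$ be prime to $6$, and let $u\in SU(2)$ have order $n$. No non-trivial power of $(1,u,u^2)\in G$ has two conjugate components, so this element generates a group which acts freely on every $Y_j$. All our data are $G$-invariant and descend to the quotient. Theorem \ref{thm:flop} thus gives infinitely many transitions, between $S^4$-bundles over three-dimensional lens spaces and seven-dimensional lens spaces.
\end{remark}

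\subsection{The triality transition}

\begin{proof}[Proof of Theorem \ref{thm:triality}]
By Proposition \ref{prop:passage}, $\cF_\eps(c,\kappa)$ converges in $C^1$ to $\cF_0(\Lambda c,\kappa)$. The conical solutions are symmetric, so $d\cF_0$ is invertible at $(c_*,\kappa_*)$ by Proposition \ref{prop:linear}. Hence $\cF_\eps$ has a unique zero near $(\Lambda^{-1}c_*,\kappa_*)$. It depends continuously on $\eps$ and converges to that point. This gives a smoothing for the fixed pairing $\frac9{16}\tr$.

Complex conjugation preserves $U(2)\subset SU(3)$. So the manifold is the double of the disc bundle of $\Lambda^2_-\CP^2$, which is $S(\Lambda^2_-\CP^2\oplus\R)$. Since $(\sum\om_j)^2$ is exact,
$$
[e^{4f}\psi]\big|_N=e^{4f}b^2(b^2-a^2)\,[\om_2\wedge\om_3]=e^{4f(0)}\eps^4\,[\om_2\wedge\om_3],
$$
where the last equality holds because the class does not depend on $t$. The form $\om_2\wedge\om_3$ is the pull-back of a volume form by $\pi_1$. The cyclic permutation of the coordinates of $\C^3$ preserves the conifold solution and produces the other two smoothings. The three classes $[\om_i\wedge\om_j]$ span $H^4(N,\R)$ and have sum zero, so they lie on distinct rays.
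\end{proof}

\begin{remark}
\label{rem:physical}
After rescaling, the characteristic connections converge smoothly to the Levi-Civita connection of a Bryant--Salamon metric, whose holonomy is $G_2$. By the Ambrose--Singer theorem they have holonomy $G_2$ for small $\eps$.

The manifolds $S^7$ and $S^3\times S^4$ are parallelizable. So is $M=S(\Lambda^2_-\CP^2\oplus\R)$. Indeed, $H^4(M,\Z)=H^4(\CP^2,\Z)$ is torsion-free, $p_1(M)=p_1(\CP^2)+p_1(\Lambda^2_-)=0$, and $\frac12p_1$ is the only obstruction to parallelizing a spin $7$-manifold. As all three are simply connected with $p_1=0$, none of them has a torsion-free $G_2$-structure \cite[Section 10.2]{Jo}.

An orthonormal framing defines a flat metric connection $\nabla$ on $TM$, which is an instanton. With this choice the Bianchi identity takes its physical form
$$
dH=\frac{\alpha'}4\big(\tr F_A\wedge F_A-\tr R_\nabla\wedge R_\nabla\big),\qquad\alpha'>0 .
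$$
In Theorem \ref{thm:triality} this holds with $\alpha'=9/4$, and any other positive value is reached by a homothety. In Theorem \ref{thm:flop} it holds whenever $\ell$ is rational, with the trace taken in a suitable sum of copies of the three defining representations.
\end{remark}

\end{document}
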